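\documentclass[12pt]{article}
\title{A short proof of finite burden for multivalued algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Mm}{\mathbb{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Johnson's theorem that an algebraically
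  closed field with finitely many valuation rings has finite burden.
  The argument yields the exact burden, which is the number of minimal
  rings among the given ones.  We also reprove the decidability of the
  common theory of these structures and the criterion for NIP.
\end{abstract}

\section{Introduction}
For $n \ge 1$, let $ACv^nF$ be the theory of algebraically closed
fields with unary predicates $\Oo_1,\ldots,\Oo_n$ naming valuation
rings.  The rings may be trivial, nested, or dependent in any way.

\begin{theorem}\label{main}
  Let $M \models ACv^nF$, and let $N$ be the number of
  inclusion-minimal members of the set $\{\Oo_1,\ldots,\Oo_n\}$ in $M$.
  \begin{enumerate}
  \item The theory $ACv^nF$ is decidable.
  \item $M$ has burden $N$.  In particular, it is strong and NTP${}_2$.
  \item $M$ is NIP exactly when the $\Oo_i$ form a chain.
  \end{enumerate}
\end{theorem}

This is the main result of Johnson \cite{J19}, where the burden is
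bounded by $2N$.  He had treated independent valuations earlier
(\cite[Chapter~11]{J16}; see also \cite{J20}).  His proof counts
extensions of nested valuations in squares of fields, builds a Keisler
measure from the counts, and shows that the measure is unchanged by
suitable extensions of the base.  An analysis of residue fields along
indiscernible sequences then produces such extensions.  Montenegro and
Rideau-Kikuchi \cite{MR} later computed the burden of a much wider
class of fields, so the exact value in (2) is not claimed as new.
Their proof uses a density theorem for definable sets and a
3-amalgamation theorem, followed in their appendix by a reduction from
dependent to independent valuations.

We use none of this machinery.  Suppose we are given an inp-pattern
with $N+1$ rows, and an element $a$ satisfying one of its paths.  Let
$K_i$ be the Skolem hull of row $i$, and let $\sigma_i$ be an
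automorphism which shifts that row and fixes the others.  Two
observations give a contradiction.
\begin{enumerate}
\item Balls for comparable valuations are nested or disjoint.  It
  follows that for some $i$, the shift $\sigma_i|K_i$ extends to an
  automorphism of the multivalued field $K_i(a)$ fixing $a$.
\item The formula of row $i$ satisfied by $a$ is forced by the
  valuations on a finite extension of $K_i(a)$.  The shifts of this
  extension all have the same degree, so by a pigeonhole argument
  arbitrarily many of them can be amalgamated.  Then arbitrarily many
  formulas of row $i$ have a common solution.
\end{enumerate}
The second point rests on an embedding theorem, which also gives parts
(1) and (3) of Theorem~\ref{main}.

Several ideas are borrowed.  The theories $T_P$, the induction through
residue fields, the idea of averaging over extensions of valuations,
the plan of the decidability proof, and the Kummer-theoretic source of
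the independence property all come from \cite{J19}.  The approximation
lemma for curves is known (\cite[Theorem~4.1]{J20}).  Our proof of it
is an algebraically closed variant of the opening step of an argument
in \cite[\S 3]{MR}, which builds on \cite{J20} and on Koll\'ar
\cite{Kol}.  The use of nested balls is modeled on the usual proof
that VC-minimal theories are dp-minimal (see \cite{DGL}).  What we add
is the shift argument, which lets the crude estimate of
Lemma~\ref{pigeon} replace \S\S 6--8 of \cite{J19}, and a single
induction which replaces its separate proofs of model completeness and
amalgamation.  No result of \cite{J16,J19,J20,Kol,MR} is assumed.

In \S\ref{sec:trees} we arrange the valuation rings in a tree.  We
prove the approximation lemma in \S\ref{sec:curves}, and the embedding
theorem and decidability in \S\ref{sec:embed}.  The pigeonhole
argument is in \S\ref{sec:pigeon}, the burden is computed in
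\S\ref{sec:burden}, and \S\ref{sec:nip} deals with NIP.  We close with
two questions in \S\ref{sec:questions}.

\subsection{Notation and standard facts}
A valuation ring $\Oo$ has maximal ideal $\mm$ and residue field
$\res\Oo$.  The $\Oo$-submodules of its fraction field $K$ form a
chain.  In particular the rings between $\Oo$ and $K$ form a chain,
and the \emph{join} $\Oo\Oo' = \{xy : x \in \Oo,\ y \in \Oo'\}$ of two
valuation rings is a valuation ring.  The two are \emph{independent}
if their join is $K$.  The map $\Oo' \mapsto \Oo'/\mm$ is an order
isomorphism from the valuation rings of $K$ contained in $\Oo$ to the
valuation rings of $\res\Oo$.  Our language of fields has a symbol for
$x^{-1}$, with $0^{-1}=0$, so that substructures are subfields.

\begin{fact}[{\cite[\S\S 2.4, 3.1, 3.2]{EP}}]\label{val}
  Let $K$ be a field.
  \begin{enumerate}
  \item\label{ext} A valuation ring of $K$ extends to every field $L
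    \supseteq K$.  If $L/K$ is normal algebraic, the extensions are
    pairwise incomparable, and conjugate under $\Aut(L/K)$.
  \item\label{approx} If $\Oo_1,\ldots,\Oo_s$ are non-trivial and
    pairwise independent, and $W_i \subseteq K$ is non-empty and
    $\Oo_i$-open, then $\bigcap_i W_i$ is non-empty.  (It is then
    infinite, as one may delete finitely many points from $W_1$.)
  \item\label{weak} If $\Oo_1,\ldots,\Oo_s$ are pairwise incomparable,
    the map $\bigcap_i \Oo_i \to \prod_i \res\Oo_i$ is onto.
  \end{enumerate}
\end{fact}

ACVF is the theory of algebraically closed fields with one non-trivial
valuation.  An \emph{$\Oo$-ball over $K$} is a set $c+u\Oo$ or
$c+u\mm$ with $c,u \in K$.  We allow $u=0$, so points are balls.

\begin{fact}\label{acvf}
  ACVF is NIP \cite[Appendix~A]{Sim}, and has the following properties.
  \begin{enumerate}
  \item\label{qe} It eliminates quantifiers in the language with sorts
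    for the field, value group and residue field, linked by the
    valuation and by $(x,y) \mapsto \res(x/y)$, taken to be $0$ where
    undefined \cite[Theorem~2.1.1]{HHM}.
  \item\label{holly} In a model $K$, every definable subset of $K$ is
    a Boolean combination of balls \cite{Hol}.
  \item\label{ift} In a model, a smooth point of a curve is not
    isolated in the valuation topology.  This follows from the implicit
    function theorem for henselian fields \cite[\S 7]{PZ}.
  \end{enumerate}
\end{fact}

\section{Trees of valuation rings}\label{sec:trees}
Let $P$ be a finite rooted tree, ordered so that the root $\bot$ is
least and the leaves are maximal.

\begin{definition}
  A \emph{$P$-field} is a field $K$ with valuation rings $\Oo_p$ for
  $p \in P$, such that $\Oo_\bot = K$, and $\Oo_q \subseteq \Oo_p$
  whenever $p \le q$.  The theory $T_P$ says that $K$ is an
  algebraically closed $P$-field, that $\Oo_q \ne \Oo_p$ when $q$ is a
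  child of $p$, and that $\Oo_q\Oo_{q'} = \Oo_p$ when $q,q'$ are
  distinct children of $p$.
\end{definition}

\begin{lemma}\label{reduction}
  Each model $M$ of $ACv^nF$ has a definitional expansion to a model
  of some $T_P$, where $|P| \le n^2+1$ and the leaves of $P$
  correspond to the minimal $\Oo_i$.
\end{lemma}
\begin{proof}
  Let $P$ consist of $M$ and the rings $\Oo_i\Oo_j$, ordered by
  reverse inclusion.  This is a tree.  It is closed under joins, since
  the join of $\Oo_i\Oo_j$ and $\Oo_k\Oo_l$ is the largest of
  $\Oo_i\Oo_j$, $\Oo_i\Oo_k$, $\Oo_i\Oo_l$.  So the join of two
  distinct children of a node is that node.
\end{proof}

\begin{lemma}\label{nested}
  Let $L/K$ be a field extension, $\Oo' \subseteq \Oo$ valuation rings
  of $K$, and $R$ an extension of $\Oo$ to $L$.  Then the set $X$ of
  extensions of $\Oo'$ to $L$ contained in $R$ is non-empty.  If $L/K$
  is normal algebraic, the stabilizer of $R$ in $\Aut(L/K)$ is
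  transitive on $X$.
\end{lemma}
\begin{proof}
  To get a member of $X$, extend $\Oo'/\mm$ from $\res\Oo$ to $\res R$
  and pull back to $R$.  If $L/K$ is normal and $R_1,R_2 \in X$, take
  $\sigma \in \Aut(L/K)$ with $\sigma R_1 = R_2$.  The rings $R$ and
  $\sigma R$ contain $R_2$, so they are comparable.  Both extend
  $\Oo$, so they are equal by Fact~\ref{val}(\ref{ext}).
\end{proof}

Working up from the root, we see that any field extension of a
$P$-field can be made into an extension of $P$-fields.

\begin{lemma}\label{models}
  Every $P$-field $K$ embeds in a model of $T_P$.
\end{lemma}
\begin{proof}
  We may assume that $K$ is existentially closed among $P$-fields.
  Then $K$ is algebraically closed, by the remark above.  Let $q$ be a
  child of $p$.  We extend the structure to $K(t)$.  For $r \not\ge q$
  take the Gauss extension
  \[
    \Oo_r^* = \{f/g : f,g \in \Oo_r[t],\ \text{some coefficient of $g$ is } 1\}.
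  \]
  The residue field of $\Oo_p^*$ is the rational function field
  $(\res\Oo_p)(\bar t)$.  Composing its residue map with $\bar t
  \mapsto 0$ gives a place $\pi$ from $K(t)$ to $\res\Oo_p$.  For $r
  \ge q$ put $\Oo_r^* = \pi^{-1}(\Oo_r/\mm_p) \subseteq \Oo_p^*$.  This
  makes $K(t)$ a $P$-field extending $K$.  We have $t^{-1} \in \Oo_p^*
  \setminus \Oo_q^*$.  If $q'$ is another child of $p$ and $x \in
  \Oo_p$, then $x = (xt)t^{-1} \in \Oo_q^*\Oo_{q'}^*$.  Existential
  closedness gives $\Oo_q \ne \Oo_p$ and $\Oo_q\Oo_{q'} = \Oo_p$.
\end{proof}

\section{Approximation on curves}\label{sec:curves}
\begin{lemma}\label{curves}
  Let $\Oo_1,\ldots,\Oo_s$ be pairwise independent non-trivial
  valuation rings on an algebraically closed field $M$, and let $C
  \subseteq M^r$ be an irreducible curve.  For each $i$, let $U_i$ be
  an infinite $\Oo_i$-open subset of $C$, definable in $(M,\Oo_i)$.
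  Then $U_1 \cap \cdots \cap U_s$ is infinite.
\end{lemma}
\begin{proof}
  We use induction on $s$, the case $s=1$ being trivial.  By induction
  there is a smooth point $e \in U_1 \cap \cdots \cap U_{s-1}$.
  Translate $e$ to the origin.  By Riemann--Roch, there is a
  non-constant $g \in M(C)$ whose only zero on the smooth projective
  model of $C$ is $e$.  Let $d$ be the order of this zero, and let
  $C'$ be the cofinite set of smooth points of $C$ at which $g$ has
  neither a zero nor a pole.

  Fix $i<s$.  We claim that $0$ has an $\Oo_i$-open neighborhood $W_i
  \subseteq M$ such that
  \begin{equation}\label{small}
    x \in C' \text{ and } g(x) \in W_i \implies x \in U_i.
  \end{equation}
  The local ring at $e$ is the only non-trivial valuation ring of
  $M(C)$ containing $M[g]_{(g)}$, so it is integral over $M[g]_{(g)}$.
  It contains $h_j = x_j^d/g$ for each coordinate function $x_j$.
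  Thus $h_j$ satisfies a monic equation whose coefficients are
  rational functions of $g$ defined at $g=0$.  These coefficients are
  $\Oo_i$-bounded when $g(x)$ is near $0$, and therefore so is
  $h_j(x)$.  Hence $x_j^d = g(x)h_j(x)$ tends to $0$ with $g(x)$,
  which proves the claim.

  The set $g(U_s \cap C')$ is infinite and definable in $(M,\Oo_s)$.
  By Fact~\ref{acvf}(\ref{holly}) it contains a non-empty $\Oo_s$-open
  set $W_s$.  By Fact~\ref{val}(\ref{approx}), $W_1 \cap \cdots \cap
  W_s$ is infinite.  Each of its elements is $g(x)$ for some $x \in
  U_s \cap C'$, and this $x$ lies in the other $U_i$ by (\ref{small}).
\end{proof}

\section{Embeddings and decidability}\label{sec:embed}
\begin{theorem}\label{embed}
  Let $K$ be an algebraically closed $P$-field, and let $L$ and $M$ be
  $P$-fields extending $K$.  If $M$ is an $|L|^+$-saturated model of
  $T_P$, then $L$ embeds in $M$ over $K$.
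\end{theorem}
\begin{proof}
  We use induction on $|P|$.  The case $P=\{\bot\}$ is field theory.
  Otherwise, call the children of the root $1,\ldots,s$, and let $P_i
  = \{p : p \ge i\}$, a tree with root $i$.  We may assume that $L$ is
  algebraically closed.  Going through a transcendence basis one
  element at a time, we may also assume that $L/K$ has transcendence
  degree $1$.

  First we treat each branch by itself.  With respect to $\Oo_i$, the
  residue fields $\res K$, $\res L$, $\res M$ are $P_i$-fields, with
  valuation rings $\Oo_p/\mm_i$.  The first is algebraically closed,
  and the last is an $|L|^+$-saturated model of $T_{P_i}$.  By
  induction there is an embedding of $P_i$-fields $g_i : \res L \to
  \res M$ over $\res K$.  Extend $(L,\Oo_i)$ to a model $L'$ of ACVF
  of the same cardinality, and let $\Gamma$ be the value group of
  $(K,\Oo_i)$.  Then $(K,\Gamma,\res L)$ is a three-sorted
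  substructure of $L'$, and $(\mathrm{id},\mathrm{id},g_i)$ embeds it
  in $(M,\Oo_i)$.  By Fact~\ref{acvf}(\ref{qe}) and saturation, this
  map extends to $L'$.  We get a $K$-embedding $f_i : L \to M$ which
  respects $\Oo_i$ and induces $g_i$.  It therefore respects $\Oo_p$
  for all $p \in P_i$.

  Next we find one $K$-algebra homomorphism $f : L \to M$ such that
  \begin{equation}\label{close}
    f(c) \in f_i(c)(1+\mm_i) \quad\text{for all } c \in L^\times
    \text{ and } i \le s.
  \end{equation}
  By saturation it is enough to take a finite tuple $\vec c$ from
  $L^\times$, not contained in $K$, and find a point of $M$ on its
  locus $C$ over $K$ which lies in each of the sets
  \[
    U_i = \{\vec x \in C(M) : x_j \in f_i(c_j)(1+\mm_i) \text{ for all } j\}.
  \]
  As $K$ is algebraically closed, the curve $C$ stays irreducible over
  $M$, and its $K$-generic point $f_i(\vec c)$ is smooth.  The set
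  $U_i$ is an $\Oo_i$-open neighborhood of that point, so it is
  infinite by Fact~\ref{acvf}(\ref{ift}).  Lemma~\ref{curves} supplies
  the required point.

  Finally, $1+\mm_i \subseteq \Oo_p^\times$ for $p \in P_i$.  Since
  $f_i$ respects $\Oo_p$, so does $f$, by (\ref{close}).
\end{proof}

\begin{corollary}\label{elementary}
  Any isomorphism between algebraically closed substructures of models
  of $T_P$ is a partial elementary map.
\end{corollary}
\begin{proof}
  Let the substructures have cardinality $\kappa$, and pass to
  $\kappa^+$-saturated elementary extensions of the two models.  By
  Theorem~\ref{embed}, the isomorphisms between algebraically closed
  substructures of cardinality $\kappa$ form a back-and-forth system.
\end{proof}

\begin{corollary}\label{witness}
  Let $F$ be a subfield of $M \models T_P$, and suppose $M \models
  \varphi(\vec c)$ with $\vec c$ from $F$.  Then $T_P \cup \diag(E)
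  \vdash \varphi(\vec c)$ for some finite extension $E$ of $F$ inside
  $M$.
\end{corollary}
\begin{proof}
  By Corollary~\ref{elementary}, $T_P \cup \diag(F^{alg}) \vdash
  \varphi(\vec c)$.  Apply compactness.
\end{proof}

\begin{corollary}\label{decidable}
  The theories $T_P$ and $ACv^nF$ are decidable.
\end{corollary}
\begin{proof}
  We can enumerate the consequences of $T_P$, so we need only
  enumerate the sentences $\varphi$ consistent with $T_P$.  By
  Corollary~\ref{witness} and Lemma~\ref{models}, these are the
  $\varphi$ such that $T_P \cup \diag(E) \vdash \varphi$ for some
  $P$-field $E$ of finite degree over its prime field.

  Such $E$ can be listed, with uniformly computable diagrams.  On a
  finite field all valuations are trivial.  On a number field, a
  $P$-field structure is given by localizing the ring of integers at
  prime ideals $\pp_p$, where $\pp_\bot = 0$ and $\pp_p \subseteq
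  \pp_q$ for $p \le q$.  The prime ideals can be listed and their
  valuations computed \cite[\S\S 4.8, 6.1, 6.2]{Coh}.  So $T_P$ is
  decidable.

  By Lemma~\ref{reduction}, $ACv^nF \vdash \varphi$ if and only if,
  for every tree $P$ with at most $n^2+1$ nodes and every map $\iota :
  \{1,\ldots,n\} \to P$, the theory $T_P$ proves $\varphi$ with
  $\Oo_{\iota(i)}$ in place of $\Oo_i$.  There are finitely many cases
  to check.
\end{proof}

\section{Amalgamating finite extensions}\label{sec:pigeon}
Two finite extensions of a $P$-field need not have a common extension.
Among many extensions of bounded degree, however, a fixed proportion
always do.

\begin{lemma}\label{pigeon}
  Let $E_1,\ldots,E_m$ be $P$-fields extending a $P$-field $F$, each
  of degree at most $d$.  Then there is a $P$-field $L$ extending $F$
  such that $E_j$ embeds in $L$ over $F$ for at least $m/d^{|P|}$
  indices $j$.
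\end{lemma}
\begin{proof}
  Embed the underlying fields of the $E_j$ in one finite normal
  extension $L$ of $F$.  We choose the rings $\Oo_p^L$ one at a time,
  parents before children.  Along the way we keep a non-empty set $J$
  of indices such that each $\Oo_p^L$ chosen so far extends
  $\Oo_p^{E_j}$ for all $j \in J$.  Begin with $\Oo_\bot^L = L$ and $J
  = \{1,\ldots,m\}$.  It suffices to show that each step can retain at
  least $|J|/d$ indices.

  Let $q$ be the next node and $p$ its parent.  Let $X$ be the finite
  set of extensions of $\Oo_q^F$ to $L$ contained in $\Oo_p^L$.  For
  $j \in J$, let $X_j \subseteq X$ consist of those which extend
  $\Oo_q^{E_j}$.  By Lemma~\ref{nested}, each $X_j$ is non-empty, and
  the stabilizer $D$ of $\Oo_p^L$ in $\Aut(L/F)$ is transitive on $X$.
  So the $D$-translates of $X_j$ cover $X$.  There are at most $d$
  translates, because $X_j$ is invariant under $D \cap \Aut(L/E_j)$,
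  which has index at most $[E_j:F]$ in $D$.  Thus $|X_j| \ge |X|/d$
  for each $j \in J$.  Some member of $X$ must then lie in $X_j$ for
  at least $|J|/d$ indices $j$.  Take it as $\Oo_q^L$.
\end{proof}

\section{Finite burden}\label{sec:burden}
An \emph{inp-pattern} consists of rows of formulas
$(\varphi_i(x;b_{i,j}))_{j \in \Zz}$, such that row $i$ is
$k_i$-inconsistent for some finite $k_i$, and any choice of one
formula from each row is consistent.  The \emph{burden} of a structure
is the supremum of the number of rows in an inp-pattern in its theory,
with $x$ a single variable.

\begin{proposition}\label{shift}
  Let $K \preceq M \models T_P$, let $\sigma$ be an automorphism of
  the $P$-field $K$, and let $b$ be a tuple from $K$.  Suppose
  $(\varphi(x;\sigma^j b))_{j \in \Zz}$ is $k$-inconsistent, and $a
  \in M$ satisfies $\varphi(x;b)$.  Then for some $p \in P$ there is
  an $\Oo_p$-ball $B$ over $K$ such that $a$ lies in exactly one of
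  $B$ and $\sigma B$.
\end{proposition}
\begin{proof}
  Suppose not.  An atomic formula in $x$ over $K$ involves at most one
  valuation ring, so it defines a Boolean combination of balls over
  $K$.  This is Fact~\ref{acvf}(\ref{holly}), or strong minimality if
  no non-trivial ring occurs.  Hence $\sigma$ preserves the
  quantifier-free type of $a$ over $K$, and so extends to an
  automorphism $\tau$ of the $P$-field $F = K(a)$ with $\tau(a)=a$.

  By Corollary~\ref{witness} there is an extension $E/F$, of finite
  degree $d$, with $T_P \cup \diag(E) \vdash \varphi(a;b)$.  For each
  $j$, choose a $P$-field $E_j$ extending $F$ and an isomorphism $E
  \to E_j$ extending $\tau^j$.  Then $[E_j:F]=d$ and
  \[
    T_P \cup \diag(E_j) \vdash \varphi(a;\sigma^j b).
  \]
  By Lemma~\ref{pigeon} with $m = kd^{|P|}$, some $k$ of the $E_j$
  embed over $F$ in a single $P$-field $L$.  By Theorem~\ref{embed},
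  $L$ embeds over $K$ in an elementary extension of $K$.  The image of
  $a$ satisfies $\varphi(x;\sigma^j b)$ for $k$ values of $j$, a
  contradiction.
\end{proof}

\begin{theorem}\label{upper}
  If $P$ has $N$ leaves, every model of $T_P$ has burden at most $N$.
\end{theorem}
\begin{proof}
  Suppose some model contains an inp-pattern $(\varphi_i(x;b_{i,j}))$
  with $N+1$ rows.  Expand that model by Skolem functions, and work in
  a monster model $\Mm$ of the expansion.  By Ramsey's theorem and
  compactness, we may take the rows to be mutually indiscernible in
  the expanded language \cite[Lemma~2.2]{Che}.  So for each $i$ there
  is $\sigma_i \in \Aut(\Mm)$ which sends $b_{i,j}$ to $b_{i,j+1}$ for
  all $j$ and fixes the other rows pointwise.  Let $K_i \preceq \Mm$
  be the Skolem hull of row $i$.  Then $\sigma_i$ maps $K_i$ onto
  itself, and fixes $K_{i'}$ pointwise for $i' \ne i$.

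  Choose $a$ satisfying $\varphi_i(x;b_{i,0})$ for all $i$.
  Proposition~\ref{shift} gives an $\Oo_{p_i}$-ball $B_i$ over $K_i$
  such that $a$ lies in exactly one of $B_i$ and $\sigma_i B_i$.
  Replacing $(B_i,\sigma_i)$ by $(\sigma_i B_i,\sigma_i^{-1})$ if
  necessary, we have
  \[
    a \in B_i \setminus \sigma_i B_i .
  \]
  Two of the $N+1$ nodes $p_i$, say $p_1$ and $p_2$, satisfy $p_1,p_2
  \le q$ for the same leaf $q$.  Then $B_1 - a$ and $B_2 - a$ are
  $\Oo_q$-submodules of $\Mm$, so one contains the other.  Say $B_1
  \subseteq B_2$.  Applying $\sigma_2$, which fixes $K_1$ pointwise,
  we get
  \[
    a \in B_1 = \sigma_2 B_1 \subseteq \sigma_2 B_2,
  \]
  a contradiction.
\end{proof}

\begin{corollary}\label{exact}
  A model of $ACv^nF$ with exactly $N$ minimal rings among the $\Oo_i$
  has burden $N$.  It is strong and NTP${}_2$.
\end{corollary}
\begin{proof}
  The upper bound is Theorem~\ref{upper} with Lemma~\ref{reduction}.
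  For the lower bound, let $\Oo_1,\ldots,\Oo_N$ be the minimal rings.
  For each $i \le N$, choose $b_{i,j} \in \Oo_i$ ($j \in \Zz$) with
  distinct residues.  The formulas $x \in b_{i,j} + \mm_i$ form an
  inp-pattern by Fact~\ref{val}(\ref{weak}).  Finally, finite burden
  in one variable implies finite burden in every finite tuple of
  variables \cite[\S 2]{Che}, hence strongness and NTP${}_2$.
\end{proof}

\section{NIP and its failure}\label{sec:nip}
\begin{theorem}\label{nip}
  A model $M$ of $ACv^nF$ is NIP exactly when the $\Oo_i$ form a chain.
\end{theorem}
\begin{proof}
  If the $\Oo_i$ form a chain, so does the tree $P$ of
  Lemma~\ref{reduction}.  Let $q$ be its leaf, and let $f : F \to F'$
  be an isomorphism between substructures of models of $T_P$.  By
  Fact~\ref{val}(\ref{ext}), $f$ extends to an isomorphism of the
  algebraic closures which respects $\Oo_q$.  It then respects each
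  $\Oo_p$, since on $(F')^{alg}$ the rings $f(\Oo_p)$ and $\Oo_p$ both
  contain $\Oo_q$, and so are comparable extensions of the same ring
  of $F'$.  By Corollary~\ref{elementary}, $f$ is elementary.  Thus
  $T_P$ eliminates quantifiers.  Atomic formulas are NIP because ACVF
  and ACF are, and NIP formulas are closed under Boolean combinations.

  Now suppose $\Oo_1$ and $\Oo_2$ are incomparable.  Let $K$ be the
  residue field of $\Oo_1\Oo_2$, with the images of these two rings,
  which we again call $\Oo_1,\Oo_2$.  Then $K$ is interpretable in
  $M$, and is a model of $T_Q$, where $Q$ consists of a root with two
  children.  Choose a prime $\ell$ invertible in $\Oo_1$ and $\Oo_2$,
  and a primitive $\ell$th root of unity $\omega \in K$.  We show that
  the formula
  \[
    \varphi(x;y) := \exists z\,
    \bigl(z^\ell = 1+xy \ \wedge\ z-1 \in \mm_1 \cap \mm_2\bigr)
  \]
  has the independence property in $K$.

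  Take distinct $b_1,\ldots,b_m \in K^\times$ and a set $S \subseteq
  \{1,\ldots,m\}$.  Let $z_j \in 1+tK[[t]]$ be an $\ell$th root of
  $1+b_jt$, and put $L = K(t,z_1,\ldots,z_m)$.  The $1+b_jt$ generate
  distinct prime ideals of $K[t]$.  So Kummer theory gives $\rho \in
  \Aut(L/K(t))$ with $\rho z_j = z_j$ for $j \in S$, and $\rho z_j =
  \omega z_j$ for $j \notin S$.  Extend $\Oo_1$ and $\Oo_2$ to the
  valuation rings
  \[
    L \cap (\Oo_1 + tK[[t]]) \qquad\text{and}\qquad
    \rho^{-1}\bigl(L \cap (\Oo_2 + tK[[t]])\bigr).
  \]
  By Theorem~\ref{embed}, we may regard $L$ as a substructure of an
  elementary extension of $K$.  There $z_j$ is the only $\ell$th root
  of $1+b_jt$ in $1+\mm_1$, and it lies in $1+\mm_2$ exactly when $j
  \in S$.  Hence $\varphi(t;b_j)$ holds exactly when $j \in S$.
\end{proof}

Corollaries~\ref{decidable} and \ref{exact} and Theorem~\ref{nip}
together prove Theorem~\ref{main}.

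\section{Further questions}\label{sec:questions}
\subsection{Other fields}
Proposition~\ref{shift} relies on the fact that \emph{every} $P$-field
extending a model of $T_P$ embeds in an elementary extension of that
model.  This has no direct analogue for the other fields treated in
\cite{MR}.  Can the shift argument be adapted to them?

\subsection{Residue structure}
The upper bound used Lemma~\ref{pigeon}, which needs only that a
finite group acts transitively on the choices at each node.  For which
expansions of the residue fields does the same argument work?

\end{document}
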